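\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}
\usepackage[algo2e,boxruled,linesnumbered]{algorithm2e}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bM}{\mathbf{M}}
\newcommand{\rmin}{r_{\mathrm{min}}}
\newcommand{\Oh}{\mathrm{O}}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}

\title{Short Proofs for Matroid Intersection under Minimum Rank Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'ar\'asz, B\'erczi, Kir\'aly, Oki, Yamaguchi, and Yokoi solved four matroid intersection problems with an oracle that reports only the smaller of the two ranks of a set. These are the unweighted problem, the weighted problem under either of two conditions on circuits, and the lexicographic problem. We give short combinatorial proofs of all four results, with the same or better running times.

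For the unweighted and lexicographic problems, we show that the oracle discloses a subgraph of the true exchangeability graph that contains an optimal augmenting path, so no arc has to be estimated. The other two results follow from one application of Hall's theorem and a formula with two kinds of clauses.
\end{abstract}

\section{Introduction}

A matroid algorithm sees its input through an oracle, and what it can compute depends on what the oracle discloses. B\'erczi, Kir\'aly, Yamaguchi, and Yokoi~\cite{restricted} asked how little information suffices for matroid intersection, and solved the weighted problem when only the sum of the two ranks is available. The \emph{minimum rank oracle} returns the smaller rank instead. By a theorem of Edmonds~\cite{edmonds}, its answers determine the convex hull of the common independent sets. However, they do not say which matroid permits a given exchange, and the classical algorithms rely on this information.

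B\'ar\'asz~\cite{barasz} solved the unweighted problem in this model. B\'ar\'asz, B\'erczi, Kir\'aly, Oki, Yamaguchi, and Yokoi~\cite{source} revised his algorithm and extended it to three weighted problems. We collect these main results in one statement. A common independent set is \emph{lexicographically maximal} if it maximizes the number of elements of the largest weight, then the number of elements of the next weight, and so on.

\begin{theorem}[{\cite[Theorems 3.4, 5.4, 5.6, and 5.8]{source}}]\label{thm:main}
Let $\bM_1$ and $\bM_2$ be loopless matroids on a set of $n$ elements with real weights, given by the minimum rank oracle. Let $r$ be the largest size of a common independent set.
\begin{enumerate}[\rm (a)]
\item A common independent set of size $r$ can be found in $\Oh(rn^2)$ time.
\item If no circuit of $\bM_2$ is contained in a circuit of $\bM_1$, then a heaviest common independent set of each size $0,1,\dots,r$ can be found in $\Oh(r^3n^2)$ total time.
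\item If all circuits of one of the matroids have at most $\gamma$ elements, then the same task can be done in $\Oh(2^\gamma r^3n^2)$ time.
\item A lexicographically maximal common independent set can be found in $\Oh(r^3n^2)$ time.
\end{enumerate}
\end{theorem}

Recently, Oki~\cite{oki} solved the general weighted problem in strongly polynomial time. He constructs an extended formulation of a tangent cone and optimizes over it with Tardos' linear programming algorithm~\cite{tardos}. This takes $\Oh(r^3n^2)$ oracle calls, but the running time is that of solving linear programs with $\Oh(r^2n^2)$ variables and constraints. His result thus covers more instances, but does not give the time bounds above.

\subsection*{Our results}
We prove Theorem~\ref{thm:main} in full, and improve the bound in (a) to $\Oh(r^2n)$. Apart from basic matroid theory, we use only the classical augmenting path theorem, Hall's theorem, and standard algorithms for shortest paths and 2-SAT. We do not treat the general weighted problem or the hardness results of~\cite{source}.

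The proofs in~\cite{source} begin with a supergraph of the exchangeability graph. For weights, they intersect several such graphs, separate sure arcs from suspicious ones, and develop a theory of underestimated and almost consistent graphs. None of these notions is needed here.

For (a), we keep B\'ar\'asz's idea of adding a fixed source or sink to a query, but use it to compute a subgraph of the true graph. For (d), we let each arc already found play the role of that source or sink, and show that this process finds every arc of an optimal path. This argument uses neither 2-SAT nor Hall's theorem. Its two claims are close to \cite[Claims 5.9--5.11]{source}; a choice based on prefix sums shortens their proofs. For (b) and (c), we follow the plan of~\cite{source}, to which consistency, the use of Hall's theorem and 2-SAT, and the guessing step are due. Our contribution there is a formulation in which one lemma covers both cases.

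Throughout, an auxiliary element turns augmenting paths into cycles. Oki~\cite{oki} also uses such an element, and Lemma~\ref{lem:query} is a form of his description of tight sets. Its cases with at most four elements underlie~\cite{source}.

\subsection*{Organization}
Section~\ref{sec:prelim} recalls the classical algorithm. Section~\ref{sec:card} describes the queries we use and proves (a). Section~\ref{sec:consistent} proves (b) and (c). Section~\ref{sec:lex}, which is independent of Section~\ref{sec:consistent}, proves (d).

\section{Preliminaries}\label{sec:prelim}

Let $E$ be the ground set, $w\colon E\to\mathbb{R}$ the weight function, and $r_i$ the rank function of $\bM_i$. The oracle returns $\rmin(X)=\min\{r_1(X),r_2(X)\}$. As in~\cite{source}, an oracle call or an arithmetic operation counts as one step. A common independent set is \textbf{extreme} if it is heaviest among those of its size.

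Fix a common independent set $I$. Let $o\notin E$ be a new element with $w(o)=0$. We read $I+x-o$ as $I+x$.

\begin{definition}[Exchangeability Graph]
A \textbf{cell} is a pair $(x,y)$ with $x\in E\setminus I$ and $y\in I+o$. It is \textbf{red} if $I+x-y$ is independent in $\bM_1$, and \textbf{blue} if $I+x-y$ is independent in $\bM_2$. A cell may have both colors or neither. The bipartite digraph $D[I]$ on $E+o$ has a red arc $y\to x$ for each red cell $(x,y)$, and a blue arc $x\to y$ for each blue cell $(x,y)$. We call $x$ a \textbf{source} if $(x,o)$ is red, and a \textbf{sink} if $(x,o)$ is blue.
\end{definition}

All cells of a source are red, and all cells of a sink are blue. Exchanging the two matroids swaps the colors and reverses $D[I]$, but does not change the oracle.

Cycles are directed and may have length two. We identify paths and cycles with their vertex sets. The \textbf{gain} of $U\subseteq E+o$ is $g(U)=w(U\setminus I)-w(U\cap I)$. A cycle through $o$ is \textbf{augmenting}, and we always write it as
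\[
C=o\,x_1y_1x_2\cdots y_{m-1}x_m,\qquad y_0=y_m=o.
\]
Thus $C-o$ is a path from a source to a sink. An augmenting cycle is \textbf{best} if it has maximum gain and, subject to this, the fewest vertices. In this language, the classical theorem reads as follows.

\begin{theorem}[{see \cite[Sections 41.2 and 41.3]{schrijver}}]\label{thm:classical}
Let $I$ be extreme. Then every cycle of $D[I]$ avoiding $o$ has gain at most $0$. If there is no augmenting cycle, then $|I|=r$. If $C$ is a best augmenting cycle, then $I\triangle(C-o)$ is an extreme common independent set of size $|I|+1$.
\end{theorem}

Starting from $I=\emptyset$, we therefore need at most $r+1$ \textbf{rounds}. Each round finds the vertex set of a best augmenting cycle, or finds that there is none. Every digraph on $E+o$ used below has $\Oh(rn)$ arcs, and its cycles have at most $2r+2$ vertices. If no cycle avoiding $o$ has positive gain, the Bellman--Ford algorithm finds a best augmenting cycle in it in $\Oh(r^2n)$ time.

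\begin{lemma}\label{lem:ends}
If $I$ is extreme and $C$ is a best augmenting cycle, then $x_1$ is the only source on $C$ and $x_m$ is the only sink.
\end{lemma}

\begin{proof}
Suppose that $x_i$ is a sink with $i<m$. Since $x_m$ is a sink, $y_i\cdots x_m$ is a cycle avoiding $o$, so its gain is at most $0$. Then $o\,x_1\cdots x_i$ is a shorter augmenting cycle of no smaller gain, a contradiction. The case of a source is symmetric.
\end{proof}

\section{Cardinality Matroid Intersection via Pruning}\label{sec:card}

A \textbf{rectangle} is a set $X\times Y$ with $X\subseteq E\setminus I$ and $Y\subseteq I+o$, both nonempty. It is \textbf{mixed} if it contains a red cell and a blue cell, possibly the same one. We write $[a,b]$ for the smallest rectangle containing the cells $a$ and $b$. All our queries test whether a rectangle is mixed.

\begin{lemma}\label{lem:query}
A rectangle $X\times Y$ is mixed if and only if $\rmin((I\setminus Y)\cup X)>|I\setminus Y|$.
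\end{lemma}

\begin{proof}
We have $r_1((I\setminus Y)\cup X)>|I\setminus Y|$ if and only if $(I\setminus Y)+x$ is independent in $\bM_1$ for some $x\in X$. For a given $x$, this holds if and only if $x$ is a source or the unique circuit in $I+x$ meets $Y$. Equivalently, $(x,y)$ is red for some $y\in Y$. The same argument applies to $\bM_2$ and blue cells.
\end{proof}

\begin{lemma}\label{lem:anchors}
Let $I$ be extreme. In $\Oh(n)$ time, we can either finish the round or find elements $s,t$ such that, up to exchanging the matroids, $s$ is a source but not a sink and $t$ is a sink but not a source.
\end{lemma}

\begin{proof}
Compute the set $N$ of those $x\in E\setminus I$ for which $\rmin(I+x)=|I|$, that is, which are not both a source and a sink. If $N\times\{o\}$ is mixed, scan $N$ and discard each element whose removal keeps it mixed. One source and one sink remain, as required.

Otherwise, $N$ contains no source or no sink, so all sources are sinks or all sinks are sources. By Lemma~\ref{lem:ends}, any best augmenting cycle has $m=1$. It is given by a heaviest element outside $I\cup N$, and if there is no such element, there is no augmenting cycle.
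\end{proof}

From now on, $s$ and $t$ denote these two elements. As all cells of $s$ are red and all cells of $t$ are blue,
\begin{equation}\label{eq:anchors}
\begin{aligned}
\{x,s\}\times\{y\}\text{ is mixed}&\iff (x,y)\text{ or }(s,y)\text{ is blue},\\
\{x,t\}\times\{y\}\text{ is mixed}&\iff (x,y)\text{ or }(t,y)\text{ is red}.
\end{aligned}
\end{equation}
In particular, taking $y=o$ identifies all sinks and all sources.

\begin{definition}[Pruned Exchangeability Graph]
The digraph $D^-[I]$ is obtained from $D[I]$ as follows. Whenever $s\to y$ is an arc, delete the other arcs entering $y$. Whenever $y\to t$ is an arc, delete the other arcs leaving $y$.
\end{definition}

\begin{lemma}\label{lem:pruned}
We can construct $D^-[I]$ in $\Oh(rn)$ time. If $D[I]$ has an augmenting cycle, then one of its shortest augmenting cycles lies in $D^-[I]$.
\end{lemma}

\begin{proof}
For each $y$, the first line of~\eqref{eq:anchors} with $x=s$ decides whether $s\to y$ is an arc. If it is not, the same line determines all arcs entering $y$. The second line handles the arcs leaving $y$.

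Choose a shortest augmenting cycle $C$ of $D[I]$ containing as many of $s,t$ as possible. Suppose that one of its arcs is deleted, by symmetry $x_i\to y_i$. Then $x_i\ne s$, and $o\,s\,y_ix_{i+1}\cdots x_m$ is a closed walk no longer than $C$. By minimality, $i=1$ and the walk is a cycle. It arises from $C$ by replacing the source $x_1\notin\{s,t\}$ with $s$, contrary to the choice of $C$.
\end{proof}

\begin{algorithm2e}[ht]
\caption{\textsc{PrunedAugment}$[E,\rmin,I]$}\label{alg:card}
\Input{A common independent set $I$.}
\Output{A common independent set of size $|I|+1$, if there is one.}
Apply Lemma~\ref{lem:anchors} with $w=0$. If it finishes the round, return the result.

Construct $D^-[I]$ and find a shortest augmenting cycle $C$ in it by breadth-first search.

Return $I\triangle(C-o)$. If there is no such $C$, report that $|I|=r$.
\end{algorithm2e}

\begin{theorem}\label{thm:card}
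A largest common independent set can be found in $\Oh(r^2n)$ time under the minimum rank oracle. In particular, Theorem~\ref{thm:main}(a) holds.
\end{theorem}

\begin{proof}
For $w=0$, every common independent set is extreme, and best means shortest. Hence Algorithm~\ref{alg:card} is correct by Theorem~\ref{thm:classical} and Lemma~\ref{lem:pruned}. Each round takes $\Oh(rn)$ time.
\end{proof}

\section{Consistent Colorings}\label{sec:consistent}

A \textbf{coloring} is a pair $(R,B)$ of sets of cells. It defines a digraph $D(R,B)$ with arcs $y\to x$ for $(x,y)\in R$ and $x\to y$ for $(x,y)\in B$. The \textbf{true coloring} consists of the red cells and the blue cells, and its digraph is $D[I]$. A coloring is \textbf{consistent} if the rectangles meeting both $R$ and $B$ are exactly the mixed ones. The true coloring is consistent, and any other consistent coloring serves equally well.

\begin{lemma}\label{lem:hall}
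Let $I$ be extreme and $(R,B)$ consistent. Then no cycle of $D(R,B)$ avoiding $o$ has positive gain, and the best augmenting cycles of $D(R,B)$ and of $D[I]$ have the same vertex sets.
\end{lemma}

\begin{proof}
Call a vertex set $U$ \emph{coverable} in a coloring if it splits into disjoint cycles of the corresponding digraph. Equivalently, each of the two color classes contains a perfect matching on $U$.

Let $U$ be coverable in one consistent coloring, and let $|U|=2p$. Suppose that a color class of another consistent coloring has no perfect matching on $U$. By Hall's theorem, this class avoids a rectangle $X\times Y$ with $X\cup Y\subseteq U$ and $|X|+|Y|>p$. Every perfect matching on $U$ meets such a rectangle, so it is mixed by the first coloring. This contradicts the consistency of the second. Hence all consistent colorings have the same coverable sets.

A cycle of $D(R,B)$ avoiding $o$ therefore splits into cycles of $D[I]$ avoiding $o$, and has gain at most $0$. It follows that, in either digraph, a coverable set containing $o$ includes an augmenting cycle of no smaller gain. So in both digraphs, the best augmenting cycles are the smallest sets among the coverable sets of maximum gain containing $o$.
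\end{proof}

\subsection{2-SAT Formulation}

Call a vertex \textbf{marked} if it lies on a cell that is blue but not red. It is enough to know the marked vertices on one side of the bipartition.

\begin{lemma}\label{lem:sat}
Suppose that we are given a guess for the set of marked vertices in $E\setminus I$, or for the set of marked vertices in $I+o$. In $\Oh(r^2n^2)$ time, we can either find a consistent coloring or conclude that the guess is wrong.
\end{lemma}

\begin{proof}
For each cell $a$, introduce Boolean variables $R_a$ and $B_a$, meaning $a\in R$ and $a\in B$. Consider the clauses
\begin{align}
&\neg R_a\vee\neg B_b &&\text{for all cells $a,b$ such that $[a,b]$ is not mixed},\label{eq:neg}\\
&\bigvee_{a\in Q}R_a\quad\text{and}\quad\bigvee_{a\in Q}B_a &&\text{for every inclusionwise minimal mixed rectangle $Q$}.\label{eq:pos}
\end{align}
The true coloring satisfies them. Every solution is consistent: by~\eqref{eq:neg}, a rectangle meeting both $R$ and $B$ is mixed, and~\eqref{eq:pos} gives the converse.

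If $Q$ is a minimal mixed rectangle, then $Q=[a,b]$ for every red $a\in Q$ and every blue $b\in Q$. So $Q$ has one, two, or four cells, and all clauses can be listed in $\Oh(r^2n^2)$ time. Moreover, if $Q$ has more than one cell, its only colored cells are two opposite corners, one red only and one blue only. Call a cell \emph{exposed} if it lies in a minimal mixed rectangle with two cells. Every exposed cell is colored.

We now shorten the clauses~\eqref{eq:pos} of each $Q$ with four cells. If $Q$ contains an exposed cell, the diagonal through it holds both colored cells, and we restrict both clauses to that diagonal.

Otherwise, consider the two vertices of $Q$ on the side of the guess. The one on the blue cell is marked. The one on the red cell is not, since a blue-only cell at that vertex would expose the red cell. So we reject the guess unless it contains exactly one of the two vertices. If it does, we restrict the $B$-clause to the two cells of $Q$ at that vertex, and the $R$-clause to the other two.

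The result is a 2-SAT instance, which can be solved in linear time~\cite{apt}. We have only deleted literals, so any solution is consistent, whatever the guess was. If the guess is right, the true coloring is still a solution.
\end{proof}

\subsection{Tractable Special Cases}

In each round, we first apply Lemma~\ref{lem:anchors}. If the round is not finished, we try guesses until Lemma~\ref{lem:sat} returns a consistent coloring. By Lemma~\ref{lem:hall}, the Bellman--Ford algorithm then finishes the round. It remains to find a short list of guesses containing the right one.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Name the matroids as in the hypothesis. We claim that $x\in E\setminus I$ is marked if and only if it is not a source. A source has only red cells. If $x$ is a sink but not a source, then $(x,o)$ is blue but not red. If $x$ is neither, the $\bM_2$-circuit in $I+x$ has an element $y$ outside the $\bM_1$-circuit in $I+x$, and $(x,y)$ is blue but not red.

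By~\eqref{eq:anchors}, we know the set of sources and the set of sinks, up to exchanging the two. So two guesses suffice, and a round takes $\Oh(r^2n^2)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By~\eqref{eq:anchors}, we can compute $F=\{\,y\mid (s,y)\text{ is blue}\,\}$ and $F'=\{\,y\mid (t,y)\text{ is red}\,\}$. Since $F+s$ is a circuit of $\bM_2$ and $F'+t$ is a circuit of $\bM_1$, the smaller of the two sets has fewer than $\gamma$ elements. By symmetry, let it be $F$.

For $y\in(I+o)\setminus F$, \eqref{eq:anchors} determines the blue cells at $y$. Such a cell is also red if and only if it is mixed as a one-cell rectangle. So we can tell whether $y$ is marked. Trying all subsets of $F$ gives at most $2^\gamma$ guesses, and a round takes $\Oh(2^\gamma r^2n^2)$ time.
\end{proof}

\section{Lexicographic Matroid Intersection via Revealed Arcs}\label{sec:lex}

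We return to subgraphs of $D[I]$. In Section~\ref{sec:card}, the red cells of $s$ let us detect blue cells. Any known red cell can be used in the same way.

\begin{definition}
The red arc of a cell $a$ \textbf{reveals} the blue arc of a cell $b$ if $b$ is the only blue cell in $[a,b]$. The same definition applies with the colors exchanged.
\end{definition}

If $a$ is known to be red, at most four queries test this condition. Indeed, $[a,c]$ is mixed exactly when it contains a blue cell, and $b\notin[a,c]$ for each cell $c\ne b$ of $[a,b]$. So the condition holds if and only if $[a,b]$ is mixed and none of these smaller rectangles $[a,c]$ is.

\begin{algorithm2e}[ht]
\caption{\textsc{RevealedAugment}$[E,w,\rmin,I]$}\label{alg:lex}
\Input{An extreme set $I$, where all weights are powers of $n+1$.}
\Output{A heavier extreme set of size $|I|+1$, or the answer that $I$ has maximum weight.}
Apply Lemma~\ref{lem:anchors}. If it finishes the round, return the result.

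Let $D'$ consist of the arcs of $D[I]$ at $o$, computed by~\eqref{eq:anchors}. Process each arc of $D'$ once, including arcs added later, by adding to $D'$ all arcs that it reveals.

If $D'$ has an augmenting cycle of positive gain, return $I\triangle(C-o)$ for a best augmenting cycle $C$ of $D'$. Otherwise, report that $I$ has maximum weight.
\end{algorithm2e}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Replace the weights by powers of $n+1$, preserving their order and ties. Then two subsets of $E$ compare by weight exactly as they compare lexicographically. We iterate Algorithm~\ref{alg:lex} from $I=\emptyset$. There are $\Oh(rn)$ cells, so a round takes $\Oh(r^2n^2)$ time.

Let $L$ be a lexicographically maximal common independent set, and let $L_k$ consist of $k$ heaviest elements of $L$. Then $L_k$ is extreme. To see this, suppose that a common independent set $K$ of size $k$ is heavier, and let $\lambda$ be the largest weight whose multiplicities in $K$ and $L_k$ differ. If $L_k$ contains all elements of $L$ of weight at least $\lambda$, then $K$ is heavier than $L$. If not, all elements of $L_k$ have weight at least $\lambda$, and $|K|>k$. Both are impossible.

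Thus an extreme set $I$ of size $|L|$ has maximum weight. For this $I$, no augmenting cycle has positive gain, and the algorithm stops.

Now let $I$ be extreme with $k=|I|<|L|$, and let $C$ be a best augmenting cycle of $D[I]$. The sets $I$ and $I\triangle(C-o)$ have the same multisets of weights as $L_k$ and $L_{k+1}$, respectively. In particular, $g(C)>0$. Since $D'$ is a subgraph of $D[I]$, it suffices to show that $C$ lies in $D'$.

The \emph{$\lambda$-surplus} of a set is the number of its elements of weight $\lambda$ outside $I$, minus the number inside $I$. The sign of a gain is the sign of the nonzero surplus with the largest $\lambda$.

\begin{claim}\label{cl:balance}
If $v$ is a vertex of the path $C-o$ and $\lambda>w(v)$, then the part of this path before $v$ has $\lambda$-surplus zero.
\end{claim}

\begin{proof}
The element of $L_{k+1}\setminus L_k$ is no heavier than $v$, so the whole path has $\lambda$-surplus zero for every $\lambda>w(v)$. Let $P$ and $P'$ be the parts before and after $v$, with $v$ added to both if $v\in I$. Their $\lambda$-surpluses are opposite for every $\lambda>w(v)$. If one of these were nonzero, $P$ or $P'$ would have positive gain. But $x_1$ is a source and $x_m$ is a sink, so each of $P,P'$ is empty or a cycle avoiding $o$. This contradicts Theorem~\ref{thm:classical}.
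\end{proof}

\begin{claim}\label{cl:reveal}
Every arc of $C$ not incident to $o$ is revealed by an arc of $C$ whose lighter end has strictly smaller weight.
\end{claim}

\begin{proof}
By symmetry, consider a blue arc $x_i\to y_i$ with $i<m$. Put $q_l=g(x_1y_1\cdots x_l)$. Let $j\in\{1,\dots,i\}$ be the smallest index such that
\[
q_l\ge q_i\qquad\text{for all } l=j,\dots,i.
\]
Then $j=1$ or $q_{j-1}<q_i$. We show that the red arc $y_{j-1}\to x_j$ has the required properties.

First, we exclude the other blue cells of $\{x_j,x_i\}\times\{y_{j-1},y_i\}$. If $j<i$ and $(x_j,y_i)$ were blue, skipping $y_j\cdots x_i$ would shorten $C$ and change its gain by $q_j-q_i\ge0$, which is impossible. Suppose next that $(x_l,y_{j-1})$ is blue for some $l\in\{j,i\}$. If $j=1$, then $x_l$ is a sink, contrary to Lemma~\ref{lem:ends}. If $j>1$, then $y_{j-1}x_j\cdots x_l$ is a cycle avoiding $o$ with gain $q_l-q_{j-1}>0$, contrary to Theorem~\ref{thm:classical}. So $y_{j-1}\to x_j$ reveals $x_i\to y_i$.

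Second, we show that $y_{j-1}$ is strictly lighter than every vertex of $x_j\cdots y_i$. This is clear if $j=1$, as $w(o)=0$. Let $j>1$, and suppose that $v$ is the first of these vertices with $w(v)\le w(y_{j-1})$. The vertices strictly between $y_{j-1}$ and $v$ are all heavier than both. By Claim~\ref{cl:balance}, applied to $y_{j-1}$ and to $v$, they have surplus zero in every weight. Hence they are even in number and have gain zero. It follows that $v=x_l$ with $j\le l\le i$, and
\[
q_l-q_{j-1}=w(x_l)-w(y_{j-1})\le0 .
\]
This contradicts $q_l\ge q_i>q_{j-1}$.
\end{proof}

The arcs of $C$ at $o$ belong to $D'$ from the start. By Claim~\ref{cl:reveal} and induction on the weight of the lighter end, all arcs of $C$ belong to $D'$. This completes the proof.
\end{proof}

\begin{remark}
The approximation algorithm of \cite[Corollary~5.12]{source} is Theorem~\ref{thm:main}(d) combined with the bound of~\cite{lex}, so it can also be run without 2-SAT.
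\end{remark}

\end{document}
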